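\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,graphicx,enumerate}
\usepackage[headings]{fullpage}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem1}[theorem]{Remark}
\newenvironment{remark}{\begin{rem1}\em}{\end{rem1}}

\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathscr O}
\newcommand{\sC}{\mathscr C}
\newcommand{\plC}{\scalebox{0.8}[1.3]{$\sqsubset$}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\codim}{codim}
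\DeclareMathOperator{\spec}{Spec}

\title{A local-to-global principle for lifting tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that obstructions to lifting a tropical curve do not propagate through vertices of large valence. A curve of any genus, cut at vertices that satisfy an explicit spanning condition, is realizable if and only if its pieces are. When the pieces are trees, it is realized on every algebraic curve with the correct skeleton, however superabundant it may be. The main input is a Clifford theorem for maps to toric varieties with arbitrary contact orders, which we deduce from the Riemann hypothesis for curves. Under the same spanning condition, it determines the irreducible components of the space of such maps in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A balanced graph in $\RR^r$ may be the tropicalization of an algebraic curve near each of its points and still not be one globally. The basic example is a genus $1$ curve whose cycle lies in a hyperplane. Speyer showed that its realizability depends on the distances from the cycle to the places where the curve leaves the hyperplane, no matter how remote these are~\cite{Sp}. Ranganathan found two ways in which this picture changes away from the trivalent case: the theorem extends to a vertex of genus $1$, given a local realizability hypothesis, and a vertex of higher valence can remove the obstruction~\cite[Theorems B and C]{R}. Genus $1$ was then settled by Ranganathan, Santos-Parker, and Wise~\cite{RSW}; see also~\cite{CK}. In higher genus there are new kinds of superabundance~\cite{Koy}. Even the local question, whether a given fan is the tropicalization of a curve of genus $g$, is nontrivial.

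This paper explains the effect of high valence in all genera and all dimensions. One linear inequality, with an optimal constant, guarantees that the local question has a positive answer on every curve. The same inequality breaks the global question into independent parts. It also controls the dimension and the components of the algebraic moduli space.

\subsection{Statement of results}
Let $N$ be a lattice of rank $r$ and $T=N\otimes\mathbb G_m$. Fix a complete discretely valued field $K$ with algebraically closed residue field $k$, of any characteristic. Tropical curves have rational edge lengths and vertex positions, and realizability is understood over $\overline K$.

Let $\FF$ be a prime field. A list of vectors in a lattice $L$ is \textit{$g$-rich over $\FF$} if every subspace of $L\otimes\FF$ of codimension $d\geq1$ omits more than $2gd$ members of the list. For $L=\ZZ$ and $\FF=\QQ$, this asks for $2g+1$ nonzero entries.

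Let $[\plC\to N_\RR]$ be a parametrized tropical curve of genus $g$ and let $V$ be a nonempty set of vertices. The connected components of $\plC\setminus V$ are called \textit{pieces}. A \textit{branch} at $v\in V$ is a piece of genus $0$ that is attached to $V$ by a single flag, based at $v$. For instance, a leg based at $v$ is a branch. Write $N_v\subset N$ for the saturated span of all slopes occurring in the pieces adjacent to $v$. We call $V$ \textit{rich} if, for each $v\in V$, the outgoing slopes of the branches at $v$ are $g$-rich in $N_v$ over the prime field of $k$. The condition is vacuous at $v$ if $N_v=0$. A piece is \textit{realizable} if, together with its map to $N_\RR$, it is isomorphic to a piece of some realizable tropical curve.

\begin{customthm}{A}\label{thm: local-global}
Let $[\plC\to N_\RR]$ be a parametrized tropical curve of any genus, and let $V$ be a rich set of vertices. Then $[\plC\to N_\RR]$ is realizable if and only if every piece of $\plC\setminus V$ is realizable.
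\end{customthm}

The vertices in $V$ may have positive genus, and their stars are not assumed to be realizable. When the pieces have no genus of their own, the source curve can be prescribed in advance.

\begin{customthm}{B}\label{thm: every-curve}
Suppose that $V$ is rich and that every piece has genus $0$. Then $[\plC\to N_\RR]$ is realizable. Moreover, it is realized on every smooth projective curve over $\overline K$ that has a skeleton isomorphic to the bounded part of $\plC$.
\end{customthm}

No condition is imposed on the edge lengths or on the amount of superabundance. For example, contract an arbitrary graph of genus $g$ to a point, and join it by one contracted edge to a vertex with a $g$-rich list of legs. Taking $V$ to be the set of all vertices shows that this curve is realizable, although the contracted part has only one exit.

Our third result concerns moduli. Fix contact orders $c_1,\ldots,c_n\in N$ with sum zero and put $\Gamma=(g,n,c)$. Let $\mathscr L^\circ_\Gamma$ be the stack, over $\ZZ$, of smooth pointed curves $(C,p_1,\ldots,p_n)$ of genus $g$ with a rational map $f\colon C\dashrightarrow T$ such that $\dv f=\sum c_ip_i$. It is the interior of the space of logarithmic stable maps to a toric compactification of $T$. Let $N'\subset N$ be the lattice generated by the $c_i$.

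\begin{customthm}{C}\label{thm: severi}
Let $g\geq2$ and let $c_1,\ldots,c_n$ be $g$-rich in $N$ over $\QQ$. Then $\mathscr L^\circ_\Gamma\to\mathcal M_g$ is flat and surjective, of relative dimension $n+r(1-g)$. Over an algebraically closed field in which $m=[N:N']$ is invertible, the irreducible components of $\mathscr L^\circ_\Gamma$ are in bijection with the orbits of $\mathrm{Sp}_{2g}(\ZZ/m)$ on $(N/N')^{2g}$. In particular, if the contact orders generate $N$, then $\mathscr L^\circ_\Gamma$ is irreducible in every characteristic.
\end{customthm}

All three theorems come from a study of the maps from one fixed curve. For a subspace $H\subset N_\QQ$, let $n(H)$ count the $c_i$ outside $H$, and set
\[
\delta=\max_H\Big(g\codim H-\tfrac12\,n(H)\Big)\geq0.
\]

\begin{customthm}{D}\label{thm: clifford}
Let $C$ be a smooth projective curve of genus $g$ over any algebraically closed field, and let $\mathscr L^\circ_\Gamma(C)$ be the space of tuples $(p_1,\ldots,p_n,f)$ as above. Then
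\[
\dim\mathscr L^\circ_\Gamma(C)\leq n+r(1-g)+\delta.
\]
If the $c_i$ are $g$-rich in $N$ over $\QQ$, then $\mathscr L^\circ_\Gamma(C)$ is nonempty of pure dimension $n+r(1-g)$. If they also generate $N$, it is irreducible.
\end{customthm}

For $r=1$, this says that any $2g+1$ or more nonzero integers with sum zero are the orders of the zeros and poles of a function on $C$. Equality holds in the dimension bound for suitable contact orders on hyperelliptic curves. The words ``more than $2gd$'' cannot be replaced by ``at least $2gd$'' in Theorems~\ref{thm: local-global}, \ref{thm: every-curve}, or~\ref{thm: clifford}. See Section~\ref{sec: sharp}.

\subsection{Further discussion}
These results do not solve the realizability problem in general. In positive genus they say nothing new about trivalent curves, where conditions on edge lengths do occur. They complement the lifting theorem for non-superabundant curves~\cite{CFPU} and the results on superabundant curves in~\cite{JR,Katz,Ni}. Baker and Rabinoff showed that every piecewise linear function on a skeleton lifts to a rational function~\cite{BR}. Their lift has additional zeros and poles, which become extra legs. The point of Theorem~\ref{thm: every-curve} is that all legs and their contact orders are prescribed.

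The proofs do not use the tangent--obstruction theory of maps. We contract everything except one component of the special fiber and solve Abel's equations in the generalized Jacobian of the resulting singular curve. The solution lifts because the equations cut out the expected codimension. The use of contractions in this problem goes back to~\cite{RSW}. For smoothings of stable maps with contracted components of higher genus, see~\cite{RS}.

We solve Abel's equations by counting points over finite fields. Fourier analysis on class groups is the standard method for counting maps to toric varieties~\cite{BT,Bou}, and Browning and Vishe used point counts to prove irreducibility of spaces of curves~\cite{BV}. The general principle that a sum of many maps to a group has good fibers is studied by Glazer and Hendel~\cite{GH}. What we need is a bound that does not depend on the size of the contact orders or on the singularities of the curve.

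For $r=2$, Theorem~\ref{thm: severi} belongs to the Severi problem, solved for the plane by Harris~\cite{Har} and in all characteristics by Christ, He, and Tyomkin~\cite{CHT}. Components arising from sublattices appear in the work of Lang and Tyomkin~\cite{LT}. Those results reach genera outside our range. Theorem~\ref{thm: severi} allows any dimension and any tangency, including contact orders divisible by the characteristic.

\subsection*{Prerequisites}
We use the structure theory of analytic curves~\cite{BPR,BL} and standard facts on Picard schemes of curves~\cite{BLR}.

\section{Models and weighted Abel maps}

\subsection{Tropical curves}
A \textit{parametrized tropical curve} is a connected metric graph $\plC$ with infinite legs and a genus at each vertex, together with a continuous map $\Phi\colon\plC\to N_\RR$. The map is affine on edges and legs, has slopes in $N$, and is balanced at every vertex. We exclude $1$-valent vertices of genus $0$. The genus of $\plC$, or of a piece, is its first Betti number plus the sum of the genera of its vertices. The slope along the $i$th leg is denoted $c_i$.

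A \textit{realization} consists of a smooth projective pointed curve $(C,p_1,\ldots,p_n)$ over $\overline K$, an element $f\in N\otimes\overline K(C)^\times$ with $\dv f=\sum c_ip_i$, and an identification of $\plC$ with a skeleton of the pointed curve under which $\Phi=\val f$.

We pass to finite extensions of $K$ without comment. We write $R$ for the valuation ring and $t$ for a uniformizer, and we rescale so that $\val t=1$ and all tropical data are integral. Divisors and line bundles with coefficients in a lattice are treated one coordinate at a time.

\subsection{Models}
A \textit{model} of a smooth projective curve $C$ over $K$ is a flat projective $R$-curve with generic fiber $C$ and reduced special fiber. Such a scheme is normal. The following facts are standard.

\begin{enumerate}[(M1)]
\item Any proper subset of the components of the special fiber can be contracted, and the result is again a model~\cite[Section 6.7]{BLR}. By contracting a semistable model, one obtains a model whose components correspond to any given nonempty finite set $V$ of type $2$ points of $C^\an$.
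\item The connected components of $C^\an\setminus V$ are the formal fibers of the closed points $z$ of this model. The formal fiber of $z$ depends only on the completed local ring at $z$. Its ends correspond to the formal branches of the special fiber at $z$, and it is an open disc when $z$ is a smooth point~\cite{BPR,BL}.
\item Let $Y$ be a reduced projective curve over $k$, smooth outside a finite set $S$. For $z\in S$, let $A_z$ be a flat complete local $R$-algebra with $A_z/t\cong\widehat\cO_{Y,z}$. Then $Y$ is the special fiber of a flat projective $R$-curve with completed local rings $A_z$. Indeed, the map from deformations of $Y$ to deformations of these complete local rings is smooth~\cite[Deformation Problems]{Stacks}, and formal deformations of projective curves are algebraizable.
\end{enumerate}

\subsection{Weighted Abel maps}\label{sec: abel}
Let $X$ be an integral projective curve of arithmetic genus $g$ over an algebraically closed field. Its singularities are arbitrary. Let $X^\circ$ be the smooth locus and let $J=\Pic^0(X)$, a smooth connected group of dimension $g$. Given $w_1,\ldots,w_n\in N$, consider
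\[
\alpha\colon(X^\circ)^n\to P,\qquad(x_i)\mapsto\sum w_i\otimes[x_i],
\]
where $P$ is the component of $N\otimes\Pic(X)$ of degree $\sum w_i$. It is a torsor under $N\otimes J\cong J^r$.

Put $\FF=\FF_p$ if $X$ is singular and the characteristic is $p>0$, and put $\FF=\QQ$ otherwise. Define $\delta$ as in the introduction, using the $w_i$ and subspaces of $N\otimes\FF$.

\begin{theorem}\label{thm: abel}
Every fiber of $\alpha$ has dimension at most $n-gr+\delta$. If the $w_i$ generate $N$ and are $g$-rich over $\FF$, then every fiber is nonempty and irreducible of dimension $n-gr$.
\end{theorem}

\begin{proof}
Fix a point of $P$ and let $Z$ be the fiber over it. Spread the data out over a finitely generated subring of the ground field, keeping $X$ smooth if it is smooth. In characteristic zero, invert enough primes that each sublist of the $w_i$ has the same rank over $\QQ$ as over every residue field. The number $\delta$ and the richness condition depend only on these ranks. Dimension and geometric irreducibility of fibers are constructible properties. We may therefore assume that the ground field is $\overline\FF_p$.

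Choose $x_0\in X^\circ$ and use it to identify $P$ with $N\otimes J$. Let $b$ be the chosen point. Let $\FF_q$ range over the finite extensions of a field over which $X$, its normalization, $x_0$, $b$, and all components of $Z$ are defined. Implied constants below are independent of $q$. For a character $\psi$ of $J(\FF_q)$, put
\[
S(\psi)=\sum_{x\in X^\circ(\FF_q)}\psi([x]-[x_0]).
\]
We claim that
\begin{equation}\label{eq: weil}
S(\psi)=O(q^{1/2})\qquad\text{for }\psi\neq1.
\end{equation}
Let $\widetilde X$ be the normalization, $\widetilde g$ its genus, and $\mathfrak m$ the conductor divisor. The function $D\mapsto\psi([D]-\deg(D)[x_0])$ on divisors of $X^\circ$ is a ray class character of $\widetilde X$ modulo $\mathfrak m$. Every line bundle on $X$ has a rational section that generates it at the singular points. Hence this character is nontrivial on divisors of degree zero. By Weil's theorem, its $L$-function on $X^\circ$ is a polynomial of degree at most $2\widetilde g-2+\deg\mathfrak m$, whose reciprocal roots have absolute value at most $q^{1/2}$; see~\cite[Chapter 9]{Ros}. The linear coefficient is $S(\psi)$, which proves~\eqref{eq: weil}.

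Let $G=N\otimes J(\FF_q)$, so that $|G|=q^{gr}(1+O(q^{-1/2}))$. A character $\chi$ of $G$ is a homomorphism from $N$ to the character group of $J(\FF_q)$. Orthogonality gives
\[
|Z(\FF_q)|=\frac1{|G|}\sum_\chi\overline{\chi(b)}\prod_{i=1}^nS(\chi(w_i)).
\]
Sort the terms by the set $I=\{i:\chi(w_i)=1\}$. Let $N_I$ be the lattice generated by the $w_i$ with $i\in I$. Let $H\subset N\otimes\FF$ be its span and put $d=\codim H$. The characters in question factor through $N/N_I$. This group is a sum of $d$ cyclic groups and a finite group of some order $e$, where $e$ can be taken prime to $p$ when $\FF=\FF_p$. By the choice of $\FF$, the group $J$ has only finitely many $e$-torsion points. There are thus $O(q^{gd})$ such characters. By~\eqref{eq: weil}, together they contribute
\begin{equation}\label{eq: term}
O\big(q^{\,n-gr+gd-(n-|I|)/2}\big).
\end{equation}
Since $n-|I|\geq n(H)$, the exponent is at most $n-gr+\delta$. The Lang--Weil estimate~\cite{LW} now gives the first assertion.

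Suppose that the $w_i$ generate $N$ and are $g$-rich. If $\chi\neq1$, then $|I|<n$. The exponent in~\eqref{eq: term} is then at most $n-gr-\frac12$. This is clear when $d=0$, and it is the richness condition when $d>0$. The trivial character supplies the main term, and
\[
|Z(\FF_q)|=q^{n-gr}\big(1+O(q^{-1/2})\big).
\]
By Lang--Weil, $Z$ has dimension $n-gr$ and has exactly one component of that dimension. No component of a fiber of $\alpha$ has smaller dimension, so $Z$ is irreducible.
\end{proof}

For the applications, the points $x_i$ must be distinct.

\begin{corollary}\label{cor: distinct}
Suppose that the $w_i$ are $g$-rich in $N$ over $\FF$, and let $S\subset X^\circ$ be finite. Every fiber of $\alpha$ is nonempty of pure dimension $n-gr$. The tuples of distinct points outside $S$ are dense in it.
\end{corollary}

\begin{proof}
The lattice $N'$ generated by the $w_i$ has finite index in $N$, prime to $p$ if $\FF=\FF_p$. Thus $N'\otimes J\to N\otimes J$ is surjective with finite kernel. A fiber of $\alpha$ is then a nonempty finite union of fibers of the corresponding map for $N'$. So we may assume $N'=N$, and the fiber $Z$ is irreducible of dimension $n-gr$.

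The locus $x_i=x_j$ in $Z$ is a fiber for the list in which $w_i$ and $w_j$ are replaced by their sum. The locus $x_i=s$, for $s\in S$, is a fiber for the list with $w_i$ deleted. Either operation lowers each $n(H)$ by at most $2$, so the new list has $\delta\leq\frac12$. By Theorem~\ref{thm: abel}, these loci have dimension at most $(n-1)-gr+\frac12$. They are therefore proper closed subsets of $Z$.
\end{proof}

\section{Proofs of lifting theorems}

\subsection{Moduli: Theorems~\ref{thm: clifford} and~\ref{thm: severi}}
Forgetting $f$ makes $\mathscr L^\circ_\Gamma(C)$ a $T$-torsor over the set of tuples of distinct points in $\alpha^{-1}(0)$, with $X=C$ and $w_i=c_i$. Theorem~\ref{thm: clifford} follows from Theorem~\ref{thm: abel} and Corollary~\ref{cor: distinct}.

For Theorem~\ref{thm: severi}, let $\mathscr J\to\mathcal M_g$ be the universal Jacobian. Let $\mathscr K$ be the kernel of the isogeny $N'\otimes\mathscr J\to N\otimes\mathscr J$. It is finite and flat over $\mathcal M_g$. Consider the weighted Abel map
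\[
\alpha\colon\mathcal M_{g,n}\to N'\otimes\mathscr J.
\]
Both sides are smooth over $\mathcal M_g$. By Section~\ref{sec: abel}, every geometric fiber of $\alpha$ is nonempty and irreducible of dimension $n-gr$. Hence $\alpha$ is flat. Since $\mathscr L^\circ_\Gamma$ is a $T$-torsor over $\alpha^{-1}(\mathscr K)$, the map $\mathscr L^\circ_\Gamma\to\mathscr K$ is flat and surjective with irreducible geometric fibers. This proves the first assertion. It also shows that, over any algebraically closed field, the irreducible components of $\mathscr L^\circ_\Gamma$ and of $\mathscr K$ correspond.

If $m$ is invertible, then $\mathscr K$ is the finite \'etale cover $(N/N')\otimes\mathscr J[m]$. The geometric monodromy of $\mathscr J[m]$ is the full group $\mathrm{Sp}_{2g}(\ZZ/m)$~\cite[Section 5]{DM}. The components of $\mathscr K$ are therefore indexed by the stated orbits. \qed

\subsection{A criterion on a model}
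Fix $[\Phi\colon\plC\to N_\RR]$ and a rich set $V$. A piece that is not a branch is called \textit{inner}. Let $\plC'$ be the graph obtained by deleting all branches. It has genus $g$.

\begin{definition}
An \textbf{adapted model} consists of a smooth projective curve $C$ with a point $p_i$ for each leg of $\plC'$, an identification of $\plC'$ with a skeleton of this pointed curve, and the model $\sC$ whose special fiber has components $C_v$ indexed by $V$.
\end{definition}

Each inner piece $U$ determines a closed point $z_U\in\sC$. It lies on $C_v$ exactly when $v$ is adjacent to $U$, and the marked points of $U$ specialize to it. Away from the $z_U$, the model is smooth. Define a Weil divisor with coefficients in $N$ by
\[
D=\sum_{v\in V}\Phi(v)\,C_v+\sum_{\text{legs of }\plC'}c_i\,\overline{p_i}.
\]

\begin{theorem}\label{thm: cartier}
If $D$ is Cartier, then $[\plC\to N_\RR]$ is realized on $C$.
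\end{theorem}

We first make $D$ principal by adding zeros and poles near each $v\in V$, using only directions in $N_v$. We then exchange these for the legs of the branches.

\begin{proposition}\label{prop: sort}
Suppose that $D$ is Cartier. There are horizontal divisors $E_v$, for $v\in V$, such that $D+\sum E_v$ is principal, $E_v$ has coefficients in $N_v$, and $E_v$ meets the special fiber only at smooth points lying on $C_v$.
\end{proposition}

\begin{proof}
For an inner piece $U$, let $N_U\subset N$ be the saturated span of its slopes, and choose an adjacent vertex $v_U\in V$. For every $v$ adjacent to $U$, we have $\Phi(v)-\Phi(v_U)\in N_U\subset N_v$. Near $z_U$, the Cartier divisor $D-\Phi(v_U)\sC_k$ therefore has coefficients in the direct summand $N_U$. Choose an equation $f_U\in N_U\otimes K(C)^\times$ for it on an open neighborhood $W_U$ of $z_U$. Shrink $W_U$ so that it misses the other points $z_{U'}$ and the components not adjacent to $U$.

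Pass to the $t$-adic completion of $\sC$. It is covered by the completions $\mathfrak W_U$ of the $W_U$ and by the open formal subscheme $\mathfrak W$ supported on the smooth locus of $\sC_k$. The latter is a \textit{disjoint} union of open sets $\mathfrak W_v$, one for each $v\in V$. We may thus define an invertible function $\gamma_U$ on $\mathfrak W_U\cap\mathfrak W$, with values in $N_U\otimes\mathbb G_m$, by
\[
\gamma_U=f_U\,t^{\Phi(v_U)-\Phi(v)}\quad\text{on }\mathfrak W_U\cap\mathfrak W_v.
\]
The divisor $D$ has equation $t^{\Phi(v)}$ on $\mathfrak W_v$ and $t^{\Phi(v_U)}f_U$ on $\mathfrak W_U$. So $\cO(-D)$ has transition functions $\gamma_U$. These determine the whole cocycle, because $\mathfrak W_U\cap\mathfrak W_{U'}\subset\mathfrak W$ for $U\neq U'$.

Let $\pi_U\colon\sC\to\sC_U$ contract all components not adjacent to $U$. It is an open immersion on $W_U$. The completion of $\sC_U$ is covered by $\mathfrak W_U$ and the complement of $z_U$, and their intersection is $\mathfrak W_U\cap\mathfrak W$. Glue trivial bundles on these two sets by $\gamma_U$. By Grothendieck's existence theorem, the result is an element $M_U\in N_U\otimes\Pic(\sC_U)$. Its pullback has transition function $\gamma_U$ at $U$ and $1$ at each other inner piece. Therefore
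\[
\cO(-D)=\sum_U\pi_U^*M_U\quad\text{in }N\otimes\Pic(\sC).
\]

A line bundle on the projective scheme $\sC_U$ has a rational section that generates it at any given finite set of points. Apply this to $M_U$, using the generic points of the special fiber, the images of the contracted components, and the images of all the $z_{U'}$. We obtain $\pi_U^*M_U=\cO(E_U)$, where $E_U$ is horizontal and has coefficients in $N_U$. It meets the special fiber only at smooth points on components adjacent to $U$. As $R$ is henselian, each horizontal prime divisor meets the special fiber in one point. Let $E_v$ be the part of $\sum E_U$ that meets $C_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: cartier}]
We use the following form of the maximum principle. Two piecewise affine functions on a connected graph coincide if they agree on $V$, are balanced away from $V$, and have the same slopes along the legs.

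Write $D+\sum E_v=\dv f_0$. By the slope formula~\cite[Theorem 5.15]{BPR} and the maximum principle, $\val f_0=\Phi$ on $\plC'$. Fix $v\in V$, and let $w_1,\ldots,w_m$ be the outgoing slopes of its branches. Comparing the slope formula for $f_0$ with the balancing condition for $\Phi$ at $v$ gives
\[
\deg E_v=w_1+\cdots+w_m.
\]

Let $\sC_v$ be obtained by contracting all components other than $C_v$. Its special fiber $X$ is integral of arithmetic genus $g$, and we may regard $E_v$ as a Cartier divisor on $\sC_v$. Put $r_v=\operatorname{rk}N_v$. Richness over $\FF_p$ implies richness over $\QQ$, so Corollary~\ref{cor: distinct} applies whether or not $X$ is singular. It gives distinct points $x_1,\ldots,x_m$ of $C_v$, smooth on $\sC_k$, with
\begin{equation}\label{eq: special}
\sum_jw_j\otimes[x_j]=[E_v|_X]\quad\text{in }N_v\otimes\Pic(X).
\end{equation}
The solutions of~\eqref{eq: special} form a scheme of pure dimension $m-gr_v$.

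We now lift this solution while preserving the shape of each branch. Write the completed local ring of $\sC_v$ at $x_j$ as $R[\![y_j]\!]$. For each leg $i$ of the $j$th branch, choose $a_i\in tR$ such that $\val(a_i-a_{i'})$ is the length of the common part of the paths from $v$ to the legs $i$ and $i'$. This is possible because $k$ is infinite. For every $s$ of positive valuation, the points $y_j=s+a_i$ span a copy of the branch in the residue disc of $x_j$.

Let $B=R[\![s_1,\ldots,s_m]\!]$. The equations $y_j=s_j+a_i$ define $B$-points $p_i$ of the smooth locus of $\sC_v$. The sum $\sum c_i\otimes[p_i]$, taken over the legs of all branches at $v$, gives a morphism
\[
\spec B\to N_v\otimes\Pic_{\sC_v/R}.
\]
The target is a separated smooth $R$-scheme of relative dimension $gr_v$, since $\sC_v$ has geometrically integral fibers~\cite[Sections 8.2 and 8.4]{BLR}. By balancing, the $c_i$ in the $j$th branch sum to $w_j$. Modulo $t$, our morphism is therefore the completion of the weighted Abel map at $(x_1,\ldots,x_m)$.

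Let $\spec B'$ be the preimage of the section $[E_v]$. It contains the closed point and is defined by $gr_v$ equations. Hence
\[
\dim B'\geq m+1-gr_v,\qquad\dim B'/tB'=m-gr_v.
\]
It follows that $t$ is not nilpotent in $B'$. Choose a prime $\mathfrak p$ not containing $t$ with $\dim B'/\mathfrak p=1$. The ring $B'/\mathfrak p$ is finite over $R$. After extending $K$, we thus have values of the $s_j$, of positive valuation, for which $\sum c_i\overline{p_i}-E_v$ is principal on $\sC_v$. It remains principal after pulling back to $\sC$.

Do this for every $v\in V$. The result is an element $f\in N\otimes K(C)^\times$ whose divisor on $\sC$ is
\[
\sum_{v\in V}\Phi(v)\,C_v+\sum_{\text{legs of }\plC}c_i\,\overline{p_i}.
\]
By construction, $\plC$ is a skeleton of the curve with all of these marked points. The slope formula and the maximum principle give $\val f=\Phi$ on $\plC$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: local-global}}
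The pieces of a realizable curve are realizable by definition. Conversely, suppose that each inner piece $U$ is a piece of some realizable tropical curve. Apply (M1) to a realization of that curve. We obtain a model and a closed point on it whose formal fiber, with its marked points, has skeleton $U$. Let $A_U$ be the completed local ring at this point.

The components of $\spec A_U/t$ correspond to the flags that attach $U$ to $V$. Consider the divisor on $\spec A_U$ with coefficient $\Phi(v)$ along the component of a flag based at $v$, and coefficient $c_i$ along $\overline{p_i}$. It is principal, being the divisor of the map in the given realization.

For each $v\in V$, choose a smooth projective curve over $k$ of genus $g(v)$. On it, choose distinct points with local parameters, one for each flag of $\plC'$ at $v$. Identify the product of the completed local rings at the flags of $U$ with the normalization of $A_U/t$. The subring $A_U/t$ has finite colength, so we may pinch these points to a single point $z_U$ with completed local ring $A_U/t$. Doing so for every inner piece produces a connected reduced projective curve $Y$.

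By (M3), $Y$ is the special fiber of a flat projective curve $\sC$ with completed local ring $A_U$ at $z_U$. Its formal fibers are those already chosen, together with open discs. The generic fiber is therefore smooth, and $\sC$ is an adapted model. The divisor $D$ is principal on each $\spec A_U$. The class group of an excellent normal local ring injects into that of its completion, so $D$ is Cartier at each $z_U$. It is Cartier elsewhere by smoothness. Theorem~\ref{thm: cartier} completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm: every-curve}}
Curves with the required skeleton exist, by (M3) applied to a nodal curve. Let $C$ be any one of them. The bounded part of $\plC'$ is also a skeleton of $C$. After subdividing loops, it determines a semistable model $\widetilde\sC$ with smooth components. Choose points $p_i$ for the legs of $\plC'$ that specialize to distinct smooth points of the appropriate components. Contracting the components outside $V$ gives an adapted model $\sC$. We must show that $D$ is Cartier.

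On $\widetilde\sC$, put $\widetilde D=\sum_u\Phi(u)C_u+\sum c_i\overline{p_i}$, where $u$ runs over all vertices of $\plC'$. This divisor is Cartier. Indeed, let $xy=t^\ell$ be a node, with $x$ a parameter on $C_u$, and let $w$ be the slope of the corresponding edge leaving $u$. Then $t^{\Phi(u)}x^w$ is a local equation. The same formula shows that the degree of $\widetilde D$ on $C_u$ is the sum of the outgoing slopes of $\plC'$ at $u$. This is zero for $u\notin V$.

Let $Z\subset\widetilde\sC_k$ be the reduced union of the nodes and the components outside $V$. Since the pieces have genus $0$, each connected component of $Z$ is a point or a tree of rational curves. Let $L$ be one coordinate of $\cO(-\widetilde D)$. Then $L|_Z$ is trivial and $H^1(Z,L|_Z)=0$.

Choose an effective horizontal divisor $E$ that is disjoint from $Z$ and has large degree on every $C_v$ with $v\in V$. The kernel of $L(E)|_{\widetilde\sC_k}\to L|_Z$ is a sum of line bundles of large degree on these $C_v$. Consequently $H^1(\widetilde\sC_k,L(E))=0$, and there is a section over $\widetilde\sC_k$ that vanishes nowhere on $Z$. It lifts to $\widetilde\sC$ by cohomology and base change. Thus $\widetilde D$ is principal in a neighborhood of $Z$. Since the contraction is proper, $D$ is principal near every $z_U$. Now apply Theorem~\ref{thm: cartier}. \qed

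\begin{remark}
The hypotheses of Theorem~\ref{thm: every-curve} depend only on the combinatorial type. In equicharacteristic zero the realizable locus is closed~\cite[Theorem D]{R}. It therefore contains the whole moduli cone of such a type, including its faces and its points with irrational edge lengths.
\end{remark}

\subsection{Sharpness}\label{sec: sharp}
Let $N=\ZZ$, and take a single vertex of odd genus $g\geq3$ with $g$ legs of slope $1$ and $g$ legs of slope $-1$. A realization would be a function of degree $g$. On a hyperelliptic curve, every function of degree at most $g$ factors through the double cover and so has even degree. Hence $2g$ legs do not suffice in Theorems~\ref{thm: every-curve} and~\ref{thm: clifford}.

Next, join a vertex of genus $1$ by a contracted edge to a vertex $v$ with two legs of slopes $\pm1$. The pieces for $V=\{v\}$ are realizable. The curve is not, because an elliptic curve has no function of degree $1$. Hence $2g$ legs do not suffice in Theorem~\ref{thm: local-global} either. In residue characteristic zero, three legs of nonzero slope do suffice, in agreement with~\cite{RSW}.

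Finally, let $C$ be hyperelliptic with involution $\iota$, and let $r<m\leq gr$. Choose $w_1,\ldots,w_m\in N$ with sum zero, any $r$ of which are independent. Use each $w_j$ twice as a contact order. Then $n=2m$ and $\delta=gr-m$, so Theorem~\ref{thm: clifford} bounds the dimension by $m+r$. For all $x_1,\ldots,x_m\in C$, the divisor $\sum w_j(x_j+\iota x_j)$ is principal. This gives a family of dimension $m+r$, and the bound is attained.

\end{document}
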